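# An exact solvability criterion for indefinite superlinear elliptic equations on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-energy positive solutions of $-\Delta u-\lambda Vu+hu^{p-1}=0$ on $\mathbb R^N$, where $V$ and $h$ may change sign. Schneider proved existence for $\lambda$ between the bottom of the spectrum and the Nehari extreme value, assuming two compact embeddings. We remove both assumptions: for every $p>2$ and all continuous coefficients, we give a criterion that decides solvability above the bottom of the spectrum, apart from borderline cases. Under Schneider's assumptions we also settle the borderline cases, which gives a necessary and sufficient condition, and we determine exactly when a second solution exists. We also disprove a conjecture from his paper. The method is convex duality in the variable $u^{2-p}$.

## 1. Introduction

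Throughout, $N\ge3$, $p>2$, $q=p-2$, $2^*=2N/(N-2)$, and $V,h\in C(\mathbb R^N)$ satisfy $V^+\not\equiv0\not\equiv h^+$. Put
$$D=D^{1,2}(\mathbb R^N),\quad X=D\cap L^2(|V|),\quad E_+=X\cap L^p(h^+),\quad E=E_+\cap L^p(h^-),$$
$$\|v\|_X^2=\int |\nabla v|^2+|V|v^2,\qquad \|v\|_\pm^p=\int h^\pm|v|^p,\qquad \|v\|=\|v\|_X+\|v\|_++\|v\|_-.$$
We consider the problem
$$-\Delta u-\lambda Vu+hu^{p-1}=0,\qquad 0<u\in E\cap C^1(\mathbb R^N),\tag{$P_\lambda$}$$
and its logistic counterpart
$$-\Delta\theta-\lambda V\theta+h^+\theta^{p-1}=0,\qquad 0<\theta\in E_+\cap C^1(\mathbb R^N).\tag{$L_\lambda$}$$
The energy is $I_\lambda(v)=\frac12Q_\lambda(v)+\frac1p\int h|v|^p$, where $Q_\lambda(v)=\int|\nabla v|^2-\lambda Vv^2$. Let
$$\lambda_1=\inf\Big\{\int|\nabla v|^2:\ v\in X,\ \int Vv^2=1\Big\}.$$
Let $\lambda_0$ be the same infimum with the extra constraint $v=0$ a.e. on $\{h>0\}$. Let $\nu_r$ be the same infimum with, instead, the extra constraints $v\in L^r(|h|)$ and $\int h|v|^r\le0$. We set $\inf\emptyset=\infty$. The number $\nu_p$ is the Nehari extreme value, written $\lambda_1(\mathbb R^N,V,h)$ in [S].

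### Previous results

Schneider [S] assumes:

- **(C1)** $D$ embeds compactly in $L^p(h^-)$.
- **(C2)** $D\cap L^p(h^+)$ embeds compactly in $L^2(V^+)$.

If $h^-\not\equiv0$, then (C1) forces $p<2^*$.

His main theorem [S, Theorem 1.1] gives a solution for $\lambda_1<\lambda<\nu_p$. It is a local minimizer, and it is unique if $h\ge0$. If $h^-\not\equiv0$, he finds two solutions for $\lambda_1<\lambda\le\nu_p$ [S, Theorem 1.4]. For $V\ge0$, under an extra hypothesis, he finds one solution up to $\lambda^*$, defined as the supremum of the solvable parameters [S, Theorem 1.5].

On bounded domains and closed manifolds with $V\equiv1$, results giving two solutions below such a threshold go back to Ouyang [O] and Alama–Tarantello [AT]. Du [Du] proved one on $\mathbb R^N$ for $V\equiv1$, under conditions on $p$ and $h$.

For sign-changing $V$ on $\mathbb R^N$, the strongest later result I know is due to de Albuquerque and Silva [AS], following [IS]; see also [RS]. They obtain two solutions for $\lambda_1<\lambda<\nu_p+\varepsilon$, also for quasilinear operators. They assume $p<2^*$, $V\in L^{N/2}\cap L^\infty$, that $h$ is bounded with a positive limit at infinity, a sign condition ensuring $\nu_p>\lambda_1$, and a thickness condition on $\{h=0\}$.

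Il'yasov [I] expresses fold points by a sup–inf formula whose outer supremum runs over the unknown $u$. For the related problem of prescribing sign-changing scalar curvature in the negative Yamabe case, [KW, MZ] give necessary conditions and different sufficient ones.

### New results

For $0\le\psi\in C_c^\infty(\mathbb R^N)$ define the quadratic form
$$A_{\lambda,\psi}(z)=\int\frac{4(p-1)}{q^2}\,\psi|\nabla z|^2+\Big(\lambda V\psi-\frac{\Delta\psi}{q}\Big)z^2 .$$
Let $K_\lambda$ be the set of such $\psi$ for which $A_{\lambda,\psi}\ge0$ on $C_c^\infty$. This convex cone is defined by a linear spectral condition and does not depend on $h$. Put
$$\tau(\lambda)=\inf\Big\{\int h^+\psi:\ \psi\in K_\lambda,\ \int h^-\psi=1\Big\}\in[0,\infty].$$
Thus $\tau(\lambda)\ge t$ if and only if $\int(h^+-th^-)\psi\ge0$ for all $\psi\in K_\lambda$. Replacing $h^-$ by $sh^-$ divides $\tau$ by $s$.

Let $\kappa(\lambda)\in[0,\infty]$ be the supremum of those $s\ge0$ for which there is an $M$ with
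$$s\lambda\int V^+v^2\le\int\big(|\nabla v|^2+\lambda V^-v^2\big)+M\|v\|_+^2\qquad(v\in C_c^\infty).$$

**Theorem 1 (no compactness, every $p>2$).** *Let $\lambda>\lambda_1$. Then $(P_\lambda)$ is solvable if $\min\{\tau(\lambda),\kappa(\lambda)\}>1$, and is not solvable if this minimum is less than $1$. More precisely:*

*(a) If $(P_\lambda)$ is solvable, then $\tau(\lambda)\ge1$ and $(L_\lambda)$ is solvable.*

*(b) $(L_\lambda)$ has at most one solution $\theta$, which minimizes the corresponding energy on $E_+$. It exists if $\kappa(\lambda)>1$ and does not exist if $\kappa(\lambda)<1$.*

*(c) If $\theta$ exists and $\tau(\lambda)>1$, then $(P_\lambda)$ has a least solution $u$. It satisfies $I_\lambda(u)<0$, $I_\lambda''(u)\ge0$ and*
$$\theta\le u\le\big(1-1/\tau(\lambda)\big)^{-1/q}\,\theta .$$

**Theorem 2 (multiplicity, without (C2)).** *Assume (C1), $h^-\not\equiv0$, $\lambda>\lambda_1$ and $\kappa(\lambda)>1$. Then $(P_\lambda)$ has*

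- *no solution if $\tau(\lambda)<1$;*
- *exactly one solution if $\tau(\lambda)=1$;*
- *at least two solutions if $\tau(\lambda)>1$, the least of which is a strict local minimizer of $I_\lambda$.*

**Theorem 3 (the exact range in Schneider's setting).** *Assume (C1) and (C2).*

*(a) For $\lambda>\lambda_1$,*
$$(P_\lambda)\text{ is solvable}\iff\lambda<\lambda_0\ \text{ and }\ \int h\psi\ge0\ \text{ for all }\psi\in K_\lambda .$$

*(b) If $h^-\not\equiv0$ and $\lambda_1<\nu_p<\infty$, there is $\varepsilon>0$ such that $(P_\lambda)$ has at least two solutions for $\lambda_1<\lambda<\nu_p+\varepsilon$.*

*(c) Let $V\ge0$ and $h^-\not\equiv0$. Put*
$$\sigma(\psi)=\inf\{\lambda>0:\psi\in K_\lambda\},\qquad \Lambda=\inf\Big\{\sigma(\psi):0\le\psi\in C_c^\infty,\ \int h\psi<0\Big\},$$
*and $\lambda^*=\min\{\Lambda,\lambda_0\}$. For $\lambda>\lambda_1$, there are at least two solutions if $\lambda<\lambda^*$ and none if $\lambda>\lambda^*$. If $\lambda=\lambda^*>\lambda_1$, there is exactly one solution when $\Lambda<\lambda_0$, and none otherwise.*

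The criterion also gives existence intervals defined by ordinary Rayleigh quotients.

**Theorem 4.** *Let $h^-\not\equiv0$, $2<r<2p-2$ and $c_r=1-(r-p)^2/q^2$. Suppose $D$ embeds continuously in $L^r(h^-)$, and let*
$$\lambda_1<\lambda<c_r\nu_r .$$
*Then $\tau(\lambda)>1$. Moreover $\kappa(\lambda)>1$, so that $(P_\lambda)$ is solvable, in each of these cases:*

*(i) (C2) holds;*

*(ii) $r=p$, and $D\cap L^p(h^+)$ embeds continuously in $L^2(V^+)$ or in $L^2(V^-)$.*

Since $c_p=1$, case (ii) shows that for $h^-\not\equiv0$ Schneider's existence theorem holds with "compactly" replaced by "continuously". If also $V\ge0$, his second hypothesis can be dropped altogether. Taking $r\le 2^*<p$ in case (i) covers supercritical exponents.

For $h\ge0$ we have $\nu_p=\lambda_0$. Hence Theorems 1–4 contain all of [S, Theorem 1.1]. Theorem 3(b) contains the result of [AS] for the Laplacian with continuous coefficients, without the thickness condition.

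Two borderline cases are not decided here: $\tau=1$ without (C1), and $\kappa=1$ without (C2).

The substitution $w=u^{-q}$ is due to Kazdan and Warner [KW], who discarded a gradient term to obtain a necessary condition. We keep that term and use its convexity. The resulting duality is analogous to the Donsker–Varadhan formula for principal eigenvalues [DV].

## 2. Convexity and duality

We write $W=\lambda V$ and omit $\lambda$ from the notation when it is fixed. We use these standard facts:

- $C_c^\infty$ is dense in the reflexive spaces $X$, $E_+$ and $E$, and lattice operations are continuous on them.
- Bounded sequences in these spaces have subsequences that converge weakly and a.e.
- A bounded, a.e. convergent sequence in a weighted $L^s$, $1<s<\infty$, converges weakly.

Since $\lambda>\lambda_1$, we can fix $\phi\in C_c^\infty$ with $Q(\phi)<0$.

Let $\mathcal U$ be the set of positive $C^1$ functions on $\mathbb R^N$ whose distributional Laplacian is continuous. For $u\in\mathcal U$ put
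$$T_Wu=u^{1-p}(\Delta u+Wu).$$
Our equation is $T_Wu=h$. A *supersolution* is any $U\in\mathcal U$ with $T_WU\le h$; no condition at infinity is imposed.

For a positive function $\eta$ with this regularity on an open set, and $v\in C_c^\infty$ supported there, Picone's identity reads
$$\int|\nabla v|^2+\frac{\Delta\eta}{\eta}v^2=\int\eta^2|\nabla(v/\eta)|^2.\tag{1}$$
By density and Fatou's lemma, every solution $u$ of $(P_\lambda)$ satisfies
$$Q(v)+\int hu^qv^2\ge\int u^2|\nabla(v/u)|^2\ge0\qquad(v\in E).\tag{2}$$
The same holds for $(L_\lambda)$, with $h^+$ and $E_+$.

For $w=u^{-q}$, the chain rule gives
$$T_Wu=F_W(w):=-\frac1q\Delta w+\frac{p-1}{q^2}\frac{|\nabla w|^2}{w}+Ww .$$
The operator $F_W$ is positively homogeneous, and for $a,b>0$,
$$F_W(aw_1+bw_2)=aF_W(w_1)+bF_W(w_2)-\frac{p-1}{q^2}\,\frac{ab\,w_1w_2}{aw_1+bw_2}\Big|\nabla\log\frac{w_1}{w_2}\Big|^2.\tag{3}$$
Integration by parts gives $\int\psi F_W(w)=A_{\lambda,\psi}(\sqrt w)$. Since $\psi$ has compact support, nonnegativity of $A_{\lambda,\psi}$ extends to all $C^1$ functions. Hence
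$$\int\psi\,T_Wu\ge0\qquad(\psi\in K_\lambda,\ u\in\mathcal U).\tag{4}$$
The next lemma is an approximate converse.

**Lemma 5.** *Let $g$ be continuous, with $\int g\psi\ge0$ for all $\psi\in K_\lambda$. For every ball $B$ and every $\varepsilon>0$ there is $U\in\mathcal U$ with $T_{W-\varepsilon}U<g+\varepsilon$ on $\overline B$.*

*Proof.* Let $\mathcal C$ be the set of $f\in C(\overline B)$ such that $f>F_{W-\varepsilon}(w)$ on $\overline B$ for some positive $w\in C^\infty(\mathbb R^N)$. By (3), $\mathcal C$ is an open convex cone. Taking small constants for $w$ shows that it contains all strictly positive functions.

Suppose $g+\varepsilon\notin\mathcal C$. The Hahn–Banach and Riesz theorems give a nonzero measure $m$ on $\overline B$ with
$$\int(g+\varepsilon)\,dm\le0\le\int f\,dm\qquad(f\in\mathcal C).$$
Then $m\ge0$, and we normalize it to have mass one. Also $\int F_{W-\varepsilon}(w)\,dm\ge0$ for every smooth positive $w$.

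Choose a smooth mollifier $\rho\ge0$ with support so small that
$$|W(x+y)-W(x)|<\varepsilon,\qquad|g(x+y)-g(x)|<\varepsilon\qquad(x\in\overline B,\ y\in\operatorname{supp}\rho).$$
Put $\psi=\rho*m$. For every smooth positive $w$,
$$\int\psi F_W(w)=\iint F_W(w)(x+y)\,dm(x)\,\rho(y)\,dy\ge\iint F_{W-\varepsilon}\big(w(\cdot+y)\big)(x)\,dm(x)\,\rho(y)\,dy\ge0 .$$
Take $w=z^2+\delta$, note that $|\nabla w|^2/w\le4|\nabla z|^2$, and let $\delta\to0$. This gives $A_{\lambda,\psi}(z)\ge0$, so $\psi\in K_\lambda$. But $\int g\psi<\int(g+\varepsilon)\,dm\le0$, a contradiction.

So $g+\varepsilon\in\mathcal C$, and we take $U=w^{-1/q}$ for a corresponding $w$. ∎

**Lemma 6.** *Let $\psi\in K_\lambda$ and $2<r<2p-2$. Then $\varphi=\psi^{1/r}$ belongs to $H^1$ and $c_r\int|\nabla\varphi|^2\le\lambda\int V\varphi^2$.*

*Proof.* Put $\gamma=(r-2)/(rq)$. Then $\gamma q=1-2/r$ and $r^2\gamma(1-\gamma(p-1))=c_r>0$. For $u=(\psi+\varepsilon)^\gamma$, integration by parts gives
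$$\int\psi u^{1-p}\Delta u=-\gamma\int\Big(1-\frac{\gamma(p-1)\psi}{\psi+\varepsilon}\Big)(\psi+\varepsilon)^{2/r-2}|\nabla\psi|^2\le-c_r\int|\nabla(\psi+\varepsilon)^{1/r}|^2 .$$
By (4), $c_r\int|\nabla(\psi+\varepsilon)^{1/r}|^2\le\int W\psi(\psi+\varepsilon)^{2/r-1}$. Let $\varepsilon\to0$, using dominated convergence and weak lower semicontinuity. ∎

Finally, for $s>1$ let $Q^s$ be the form $Q$ with $V$ replaced by $sV^+-V^-$. Then
$$Q(v)=\frac2{s+1}Q^s(v)+\frac{s-1}{s+1}\int\big(|\nabla v|^2+\lambda|V|v^2\big).\tag{5}$$
Consequently $\kappa(\lambda)>1$ if and only if there are $\varepsilon,M>0$ with
$$Q(v)\ge\varepsilon\|v\|_X^2-M\|v\|_+^2\qquad(v\in E_+).\tag{6}$$
In particular, the condition $\kappa(\lambda)>1$ is open in $\lambda$.

## 3. Proof of Theorem 1

Let $B_n$ be the ball of radius $n$ about $0$, and put $W_n=W-1/n$ and $h_n=h+1/n$. Call $U\in\mathcal U$ an *$n$-supersolution* if $T_{W_n}U\le h_n$ on $\overline{B_n}$. Every supersolution is an $n$-supersolution.

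**Lemma 7.** *Suppose an $n$-supersolution exists for every $n$. For large $n$ there is $u_n\in C^1(\overline{B_n})$, positive in $B_n$ and zero on $\partial B_n$, that solves $T_{W_n}u_n=h_n$ and lies strictly below every $n$-supersolution. Extended by zero, it satisfies*
$$Q(u_n)+\int h_nu_n^p\le0.\tag{7}$$
*If $(u_n)$ is locally bounded, a subsequence converges in $C^1_{\rm loc}$ to some $u\in\mathcal U$ with $T_Wu=h$, and $u$ lies below every supersolution.*

*Proof.* Testing with $\phi$ shows that, for large $n$, the first Dirichlet eigenvalue of $-\Delta-W_n$ on $B_n$ is negative. Let $e_n>0$ be its eigenfunction. There is $\delta_n>0$ such that $\delta e_n$ is a subsolution for $0\le\delta\le\delta_n$.

Let $U$ be an $n$-supersolution. By the strong maximum principle, a nonnegative subsolution that is at most $U$ and vanishes on $\partial B_n$ is strictly less than $U$ on $\overline{B_n}$. Hence $\{\delta\in[0,\delta_n]:\delta e_n\le U\}$ is open and closed in $[0,\delta_n]$, and so $\delta_ne_n\le U$.

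Monotone iteration from $\delta_ne_n$ gives the least solution $u_n\ge\delta_ne_n$ of the Dirichlet problem. It does not depend on $U$, and $u_n<U$. Testing its equation with $u_n$ gives (7).

If $(u_n)$ is locally bounded, elliptic estimates give a subsequential limit $u\ge0$ that solves the equation. Applying (1) to $u_n$ and $\phi$ and passing to the limit gives $\int hu^q\phi^2\ge-Q(\phi)>0$. Thus $u\not\equiv0$, and $u>0$ by the strong maximum principle. ∎

**Proof of (b).** Let $\theta$ solve $(L_\lambda)$, and let $I^+$ be the energy with $h^+$ in place of $h$. Inequality (2) and Hölder's inequality give $\kappa\ge1$. Inequality (2) also gives, for $v\in E_+$,
$$I^+(v)-I^+(\theta)\ge\frac12\int\theta^2|\nabla(v/\theta)|^2+\int h^+\Big[\frac{|v|^p}p-\frac{\theta^qv^2}2+\Big(\frac12-\frac1p\Big)\theta^p\Big].$$
The bracket is nonnegative and vanishes only where $|v|=\theta$. So the minimizers of $I^+$ are exactly $\pm\theta$. This also proves uniqueness.

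Now let $\kappa>1$, and apply Lemma 7 with $h^+$ in place of $h$. Large constants are $n$-supersolutions. By (6) and (7), the resulting functions $\theta_n$ satisfy
$$\varepsilon\|\theta_n\|_X^2+\|\theta_n\|_+^p\le M\|\theta_n\|_+^2,$$
so they are bounded in $E_+$. Since $-\Delta\theta_n\le W^+\theta_n$ in $B_n$, they are locally bounded by the local estimate for subsolutions [GT, Theorem 8.17]. Their limit solves $(L_\lambda)$.

**Proof of (a).** Let $u$ solve $(P_\lambda)$. Then (4) gives $\tau\ge1$. Also $u$ is a supersolution for the coefficient $h^+$. Lemma 7 gives $\theta_n\le u$, and (7) gives $\int|\nabla\theta_n|^2\le\lambda\int V^+u^2$. The limit therefore solves $(L_\lambda)$.

By uniqueness, this argument shows that $\theta\le u$ for every solution $u$ of $(P_\lambda)$. Applied with $\theta$ in place of $u$, it shows that $\theta$ lies below every supersolution for $h^+$.

**Proof of (c).** If $h^-\equiv0$, use (b). Otherwise fix a finite $t$ with $1<t\le\tau$. Lemma 5 with $g=h^+-th^-$ gives $U_n\in\mathcal U$ with
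$$T_{W_n}U_n\le h_n-(t-1)h^-\quad\text{on }\overline{B_n}.\tag{8}$$
Let $u_n<U_n$ be given by Lemma 7.

*Step 1: a pointwise bound.* Define $\widetilde U_n$ by
$$\widetilde U_n^{-q}=t^{-1}U_n^{-q}+(1-t^{-1})\theta^{-q}.$$
By (3) and (8), on $\overline{B_n}$,
$$T_{W_n}\widetilde U_n\le t^{-1}(h^+-th^-+1/n)+(1-t^{-1})h^+\le h_n.$$
Therefore
$$u_n\le\widetilde U_n\le(1-1/t)^{-1/q}\theta.\tag{9}$$
Lemma 7 now gives a limit $u$. It is the least supersolution, so it does not depend on $t$.

*Step 2: stability.* In $B_n$ put $L=-\Delta-W_n+(p-1)h_nu_n^q$ and $\xi=u_n^{q+1}U_n^{-q}$. Then $0<\xi<u_n$, and
$$\frac{\Delta\xi}{\xi}=(q+1)\frac{\Delta u_n}{u_n}-q\frac{\Delta U_n}{U_n}+q(q+1)\Big|\nabla\log\frac{u_n}{U_n}\Big|^2 .$$
With (8), this gives $L\xi\le q\big(h_n-(t-1)h^-\big)u_n^{q+1}$. On the other hand $Lu_n=qh_nu_n^{q+1}$. So $\eta=u_n-\xi$ is positive and satisfies
$$L\eta\ge q(t-1)h^-u_n^{q+1}\ge q(t-1)h^-u_n^q\,\eta .$$
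By (1) and density,
$$\int|\nabla v|^2-W_nv^2+(p-1)h_nu_n^qv^2\ \ge\ q(t-1)\int h^-u_n^qv^2\qquad(v\in H_0^1(B_n)).\tag{10}$$

*Step 3: finite energy.* Taking $v=u_n$ in (10) gives $\int h_nu_n^p\ge(t-1)\int h^-u_n^p$. By (7) and (9),
$$\int|\nabla u_n|^2+(t-1)\int h^-u_n^p\le\lambda\int V^+u_n^2\le C\int V^+\theta^2 .$$
Thus $u\in D\cap L^p(h^-)$, and (9) gives $u\in E$. So $u$ is the least solution of $(P_\lambda)$, and $u\ge\theta$.

Passing to the limit in (10) for $v\in C_c^\infty$, and then using density, we get
$$S(v):=I''(u)[v,v]=Q(v)+(p-1)\int hu^qv^2\ge q(t-1)\int h^-u^qv^2\qquad(v\in E).\tag{11}$$
Since $u$ does not depend on $t$, this forces $\tau<\infty$. Taking $t=\tau$ in (9) gives the stated upper bound.

*Step 4: minimization on an order interval.* We show that
$$u\text{ is the unique minimizer of }I\text{ on }\{v\in E:0\le v\le u\},\quad\text{and}\quad I(u)<0.\tag{12}$$
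The infimum is negative, as small multiples of $|\phi|$ show. It is attained, by dominated convergence and weak lower semicontinuity of the Dirichlet integral. A minimizer between an ordered subsolution and supersolution solves the equation; this is the variational Perron method [St, Theorem I.2.4], used in the same way in [S, Lemma 2.1]. A minimizer is nonzero and locally bounded, hence positive and $C^1$. Since $u$ is the least solution, the minimizer equals $u$. ∎

## 4. Proof of Theorem 2

In this section assume (C1), $h^-\not\equiv0$, $\lambda>\lambda_1$ and $\kappa(\lambda)>1$. Then $E=E_+$ and $p<2^*$. By elliptic regularity and the strong maximum principle, every nonzero nonnegative critical point of $I$ solves $(P_\lambda)$.

The first lemma replaces (C2).

**Lemma 8.** *(i) There is $\varepsilon>0$ such that $Q(d_n)\ge\varepsilon\|d_n\|_X^2-o(1)$ whenever $d_n\rightharpoonup0$ in $E$. In particular, $I$ is sequentially weakly lower semicontinuous.*

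*(ii) Let $\lambda_n\to\lambda$ and $s_n\to1$, and let $I_n$ be the energy for $\lambda_n$ and $h^+-s_nh^-$. If $\sup I_n(v_n)<\infty$ and $I_n'(v_n)\to0$, then a subsequence of $(v_n)$ converges in $E$ to a critical point of $I$. If the $v_n$ are positive solutions of the corresponding problems, the limit solves $(P_\lambda)$.*

*Proof.* (i) Fix $1<s<\kappa$. For the weight $sV^+-V^-$, the number $\kappa$ becomes $\kappa/s>1$, and $Q^s(\phi)<0$. So Theorem 1(b) gives a logistic solution $\vartheta$ for this weight. By (2),
$$Q^s(d_n)\ge-\int h^+\vartheta^qd_n^2 .$$
The right side tends to $0$, because $d_n^2\rightharpoonup0$ in $L^{p/2}(h^+)$ and $\vartheta^q$ lies in the dual space. Now use (5). Lower semicontinuity follows from $Q(v+d_n)=Q(v)+Q(d_n)+o(1)$, Fatou's lemma and (C1).

(ii) Suppose $\rho_n=\|v_n\|\to\infty$ along a subsequence, and let $y_n=v_n/\rho_n\rightharpoonup y$. From
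$$\Big(\frac12-\frac1p\Big)Q_{\lambda_n}(v_n)=I_n(v_n)-\frac1pI_n'(v_n)v_n$$
we get $\limsup Q(y_n)\le0$. Dividing $I_n'(v_n)\zeta$ by $\rho_n^{p-1}$ shows that $\int h|y_n|^qy_n\zeta\to0$, uniformly for $\|\zeta\|\le1$.

Taking $\zeta$ fixed gives $h|y|^qy=0$ a.e., so $\|y_n\|_-\to0$ by (C1). Taking $\zeta=y_n$ then gives $\|y_n\|_+\to0$. Now (6) gives $\|y_n\|_X\to0$, contradicting $\|y_n\|=1$.

So $(v_n)$ is bounded, and $I'(v_n)\to0$. Pass to a subsequence with $d_n=v_n-v\rightharpoonup0$. By (C1),
$$o(1)=\big(I'(v_n)-I'(v)\big)d_n\ge Q(d_n)+2^{-q}\|d_n\|_+^p-o(1).$$
By (i), $d_n\to0$ in $E$. If the $v_n$ are positive solutions, (2) passes to the limit and gives $\int hv^q\phi^2\ge-Q(\phi)>0$. Hence $v\ne0$. ∎

**Lemma 9.** *If there is a supersolution $U$ with $T_WU\not\equiv h$, then $\tau>1$.*

*Proof.* By (4), $\tau\ge1$. The continuous function $\mathcal N(U)=-\Delta U-WU+hU^{p-1}$ is nonnegative. After a translation, it has a positive lower bound on some ball $B_\rho$.

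Fix $R>\rho$ and put $\zeta=(R^2-|x|^2)_+^k$ with $k\ge3$. There is $C_R$, independent of $k$, such that
$$\mathcal N(U-\varepsilon\zeta)\ge\mathcal N(U)+\varepsilon(\Delta\zeta-C_R\zeta)$$
whenever $\varepsilon>0$ and $U-\varepsilon\zeta>0$. On $\rho\le|x|<R$,
$$\Delta\zeta-C_R\zeta\ge\big(4k(k-1)\rho^2-2NkR^2-C_RR^4\big)(R^2-|x|^2)^{k-2},$$
which is positive for large $k$. Fix such a $k$ and take $\varepsilon$ small. Then $g_R=h-T_W(U-\varepsilon\zeta)$ is continuous, nonnegative everywhere and positive on $B_R$. By (4),
$$\int h\psi\ge\int g_R\psi\qquad(\psi\in K_\lambda).$$

Suppose $\tau=1$. Choose $\psi_n\in K_\lambda$ with $\int h^-\psi_n=1$ and $\int h\psi_n\to0$. Since $R$ is arbitrary, $\psi_n\to0$ in $L^1_{\rm loc}$.

The functions $\varphi_n=\psi_n^{1/p}$ satisfy $\|\varphi_n\|_+\to1$ and, by Lemma 6, $Q(\varphi_n)\le0$. By (6) they are bounded in $D$, so they converge weakly to $0$ there. This contradicts (C1), because $\|\varphi_n\|_-=1$. ∎

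**The case $\tau<1$** is Theorem 1(a).

**The case $\tau=1$.** Let $s_n\uparrow1$. Theorem 1 gives solutions of negative energy for the coefficients $h^+-s_nh^-$. Lemma 8(ii) then gives a solution of $(P_\lambda)$.

Let $u_1,u_2$ be solutions, and put $w_i=u_i^{-q}$. By (3), $((w_1+w_2)/2)^{-1/q}$ is a supersolution. By Lemma 9 it solves the equation, so (3) shows that $w_1=cw_2$ for a constant $c$. Then $h=F_W(w_1)=cF_W(w_2)=ch$, and $c=1$.

**The case $\tau>1$.** Let $u$ be the least solution. We first show that there are $c_0,\rho>0$ with
$$I(u+v)\ge I(u)+c_0\|v\|^p\qquad(v\ge0,\ \|v\|\le\rho).\tag{13}$$

Put $G(v)=\int|h|u^qv^2$. By (2), $S(v)\ge q\int hu^qv^2$. Together with (11), this gives $G\le CS$. Hence $Q\le CS$, and (6) yields
$$\|v\|_X^2\le C\big(S(v)+\|v\|_+^2\big).\tag{14}$$

For every $\delta>0$ there is $C_\delta$ with $\|v\|_-\le\delta\|v\|_X+C_\delta G(v)^{1/2}$. Otherwise there would be a sequence bounded in $X$ with $\|v_n\|_-=1$ and $G(v_n)\to0$. By (C1) and Fatou's lemma, its weak limit would have $\|v\|_-=1$ and $G(v)=0$, which is impossible. Using (14) and renaming $\delta$, we obtain
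$$\|v\|_-^p\le\delta\|v\|_+^p+C_\delta S(v)^{p/2}.\tag{15}$$

For $a>0$ and $b\ge0$ let
$$\mathcal R(a,b)=\frac{(a+b)^p-a^p}{p}-a^{p-1}b-\frac{p-1}2a^qb^2 .$$
The function $\mathcal R(1,b)$ is nonnegative, is $o(b^2)$ at $0$, and is asymptotic to $b^p/p$ at infinity. By homogeneity, for each $\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$ with
$$c_\varepsilon b^p-\varepsilon a^qb^2\le\mathcal R(a,b)\le\varepsilon a^qb^2+C_\varepsilon b^p .$$
Choose $\varepsilon$ with $\varepsilon G\le S/4$. For $v\ge0$,
$$I(u+v)-I(u)=\frac12S(v)+\int h\,\mathcal R(u,v)\ge\frac14S(v)+c_\varepsilon\|v\|_+^p-C_\varepsilon\|v\|_-^p .$$
Apply (15) with $\delta$ small, and note that $S(v)\le C\|v\|^2$. For small $\|v\|$, the right side is then at least $c\big(S(v)^{p/2}+\|v\|_+^p\big)$. By (14) and (C1), this proves (13).

Now put $\pi(y)=\max\{|y|,u\}$, a continuous map of $E$ into itself. By (12),
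$$I(y)=I(\pi(y))+I(\min\{|y|,u\})-I(u)\ge I(\pi(y)),\tag{16}$$
with equality only if $|y|\ge u$. For $y$ near $u$, (13) and (16) give $I(y)\ge I(u)$, with equality only if $|y|=u$. In that case $y/u\in H^1_{\rm loc}$ takes only the values $\pm1$, so it is constant and $y=u$. Thus $u$ is a strict local minimizer.

Take $0\le\zeta\in C_c^\infty(\{h<0\})$ with $\zeta\not\equiv0$. For large $k$, the function $e=u+k\zeta$ satisfies $I(e)<I(u)$ and $\|e-u\|>\rho$. Let $c$ be the mountain-pass level of $I$ over continuous paths from $u$ to $e$. By (16), composing a path with $\pi$ does not raise its energy. So we may restrict to paths in $\{y\ge u\}$, and (13) gives $c\ge I(u)+c_0\rho^p$.

The general minimax principle [W, Theorem 2.8] provides a Palais–Smale sequence at level $c$ whose distance from any given minimizing sequence of paths tends to zero. By Lemma 8(ii), a subsequence converges to a critical point $v\ge u$ with $I(v)=c>I(u)$. This is a second solution. ∎

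We need one further consequence of the same assumptions.

**Lemma 10.** *If $\tau(\lambda)>1$, then $\kappa(\mu)>1$ and $\tau(\mu)>1$ for all $\mu$ near $\lambda$.*

*Proof.* The claim about $\kappa$ follows from (6). Replace $h$ by $h^+-sh^-$, where $1<s<\tau(\lambda)$. It suffices to show that the new problem is solvable for $\mu$ near $\lambda$, since Theorem 1(a) then gives $\tau(\mu)\ge s$ for the original $h$.

Let $u$ be the least solution of the new problem at $\lambda$. Choose a closed ball $\mathcal B\subset E\setminus\{0\}$ centred at $u$ on which $u$ is the only minimizer of $I_\lambda$. By Lemma 8(i), $I_\mu$ has a minimizer $y_\mu$ on $\mathcal B$.

As $\mu\to\lambda$, $I_\mu\to I_\lambda$ uniformly on $\mathcal B$. Hence $I_\lambda(y_\mu)\to I_\lambda(u)$, and weak lower semicontinuity gives $d_\mu=y_\mu-u\rightharpoonup0$. By (C1) and the Brezis–Lieb lemma,
$$o(1)=I_\lambda(y_\mu)-I_\lambda(u)=\tfrac12Q_\lambda(d_\mu)+\tfrac1p\|d_\mu\|_+^p+o(1).$$
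By Lemma 8(i), $y_\mu\to u$, and so $|y_\mu|\to u$. For $\mu$ near $\lambda$, the function $|y_\mu|$ is therefore an interior minimizer of $I_\mu$ on $\mathcal B$, hence a solution. ∎

## 5. Proofs of Theorems 3 and 4

**Lemma 11.** *Assume (C2) and $\lambda>\lambda_1$. If $\lambda<\lambda_0$, then $\kappa(\lambda)>1$. If $\lambda\ge\lambda_0$, then $(L_\lambda)$ has no solution.*

*Proof.* Suppose $\kappa\le1$. Then there are $v_n\in C_c^\infty$ with
$$\lambda\int V^+v_n^2=1,\qquad\int\big(|\nabla v_n|^2+\lambda V^-v_n^2\big)+n\|v_n\|_+^2<1+\frac1n .$$
By (C2), a weak limit $v$ satisfies $\lambda\int V^+v^2=1$, $\|v\|_+=0$ and $Q(v)\le0$. Hence $\lambda_0\le\lambda$.

The second assertion is also contained in [S, Theorem 1.2]. If $\lambda_0\le\lambda$, then by (C2) a minimizing sequence for $\lambda_0$ has a weak limit $e\in X\setminus\{0\}$ with $\|e\|_+=0$ and $Q(e)\le0$. If $\theta$ existed, (2) would make $e/\theta$ constant. This is impossible, since $e\ne0$ vanishes on $\{h>0\}$. ∎

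**Proof of Theorem 4.** Put $\lambda'=\lambda/c_r$ and fix $\mu\in(\lambda',\nu_r)$. Choose $\zeta\in C_c^\infty(\{h<0\})$ with $\int h|\zeta|^r=-1$. Given a bounded, compactly supported $\varphi\in H^1$, set
$$m=\Big(\int h|\varphi|^r\Big)_+^{1/r},\qquad v=(\varphi^2+m^2\zeta^2)^{1/2}.$$
We have $v^r\ge|\varphi|^r+m^r|\zeta|^r$, with equality on $\{h\ge0\}$. Hence $\int hv^r\le0$, and the definition of $\nu_r$ gives $Q_\mu(v)\ge0$. Since $|\nabla v|^2\le|\nabla\varphi|^2+m^2|\nabla\zeta|^2$, it follows that $Q_\mu(\varphi)\ge-m^2Q_\mu(\zeta)$. Therefore
$$Q_{\lambda'}(\varphi)=\Big(1-\frac{\lambda'}\mu\Big)\int|\nabla\varphi|^2+\frac{\lambda'}\mu Q_\mu(\varphi)\ge c\int|\nabla\varphi|^2-C\Big(\int h|\varphi|^r\Big)_+^{2/r},\tag{17}$$
with $c,C>0$ independent of $\varphi$.

Let $\psi\in K_\lambda$ with $\int h^-\psi=1$, and take $\varphi=\psi^{1/r}$. Lemma 6 gives $Q_{\lambda'}(\varphi)\le0$. The embedding in $L^r(h^-)$ gives a uniform positive lower bound for $\int|\nabla\varphi|^2$. By (17), $\int h\psi\ge c'>0$ uniformly in $\psi$. Thus $\tau\ge1+c'$.

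In case (i), the embedding in $L^r(h^-)$ gives $\nu_r\le\lambda_0$. So $\lambda<\lambda_0$, and Lemma 11 applies.

In case (ii), (17) gives $Q_\lambda(\varphi)\ge c\int|\nabla\varphi|^2-C\|\varphi\|_+^2$. Either embedding then yields
$$\int V^+\varphi^2\le C'\Big(\int|\nabla\varphi|^2+\|\varphi\|_+^2\Big)\qquad(\varphi\in C_c^\infty).$$
For $V^+$ this is the hypothesis, and for $V^-$ it follows from the preceding inequality. The two inequalities together give $\varepsilon\int V^+\varphi^2\le Q_\lambda(\varphi)+M\|\varphi\|_+^2$ for some $\varepsilon,M>0$. Hence $\kappa>1$. ∎

As an illustration, let $V\equiv1$ and $h=|x|^\beta-1$ with $\beta>Nq/2$. Then $\lambda_1=0$, and (C2) follows from Hölder's inequality and Rellich's theorem. For $r=\min\{p,2^*\}$, the Hölder and Sobolev inequalities give $\nu_r>0$. So solutions exist for $0<\lambda<c_r\nu_r$ for every $p>2$, although (C1) fails when $p\ge2^*$.

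**Proof of Theorem 3.** (a) Necessity follows from Theorem 1(a) and Lemma 11. Sufficiency follows from Lemma 11 together with Theorem 2, or with Theorem 1(b) if $h\ge0$.

(b) Theorem 4 with $r=p$ gives $\tau,\kappa>1$ on $(\lambda_1,\nu_p)$. At $\lambda=\nu_p$ there are two solutions by [S, Theorem 1.4]. Part (a) and Lemma 11 then give $\kappa(\nu_p)>1$, and Theorem 2 gives $\tau(\nu_p)>1$. Now apply Lemma 10 and Theorem 2.

(c) Since $V\ge0$, the cones $K_\lambda$ increase with $\lambda$. Thus $\tau(\lambda)\ge1$ for $\lambda<\Lambda$ and $\tau(\lambda)<1$ for $\lambda>\Lambda$. All the nonexistence claims follow from (a).

Let $\lambda_1<\lambda<\mu<\lambda^*$. By (a), $(P_\mu)$ has a solution $U$, and
$$T_{\lambda V}U=h-(\mu-\lambda)VU^{-q}.$$
Lemma 9 gives $\tau(\lambda)>1$, so there are at least two solutions.

Finally let $\lambda_1<\Lambda<\lambda_0$. Lemma 8(ii), applied to the least solutions as $\lambda\uparrow\Lambda$, gives a solution at $\Lambda$. Lemma 10 rules out $\tau(\Lambda)>1$. So $\tau(\Lambda)=1$, and the solution is unique. ∎

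## 6. Two examples

In both examples $2<p<2^*$, and (C1) and (C2) hold.

### A counterexample to Schneider's conjecture

In [S, Section 6] it is conjectured that, whenever $h^-\not\equiv0$, the supremum $\lambda^*$ of the solvable parameters is strictly less than the first eigenvalue of the set $\{h=0\}$ with weight $V$. This is false.

Take $V\equiv1$, and let $\ell$ be the first Dirichlet eigenvalue of $B_1$. Let $B'$ be a ball of radius $1/2$ at positive distance from $B_1$. Choose $z\in C_c^\infty(B')$ such that
$$g=-\frac1q\Delta(z^2)+\frac{4(p-1)}{q^2}|\nabla z|^2+\ell z^2$$
is negative somewhere. It suffices that $z=1$, $\nabla z=0$ and $\Delta z$ is large at one point. Put
$$h=g+\delta\operatorname{dist}(x,B_1)^\beta,$$
with $\beta>Nq/2$ and $\delta>0$ so small that $h^-\not\equiv0$.

We have $\overline{B_1}\subset\{h=0\}\subset\{h\le0\}\subset\overline{B_1}\cup B'$. So both $\lambda_0$ and the first eigenvalue of $\{h=0\}$ equal $\ell$. For $\lambda\le\ell$ and $\psi\in K_\lambda$,
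$$\int h\psi\ge\int g\psi=A_{\ell,\psi}(z)\ge A_{\lambda,\psi}(z)\ge0 .$$
By Theorem 3, there are at least two solutions for every $\lambda\in(0,\ell)$ and none for $\lambda\ge\ell$. Thus $\lambda^*=\ell$.

### For sign-changing $V$ there need not be a threshold

We construct $\lambda_1<a<b$ such that $(P_b)$ is solvable and $(P_a)$ is not. So the sign condition in Theorem 3(c) cannot be dropped.

Let $h=\min\{|x|-1,1\}$ and $V=V_0-Mk$, with $M\ge2$. Here $V_0$ and $k$ are continuous with values in $[0,1]$. The function $V_0\not\equiv0$ has compact support outside $\overline{B_3}$, while $k=1$ on $B_2$ and $k=0$ outside $B_3$. Then $\lambda_0=\infty$.

Fix $a\ge1$ and $\phi\in C_c^\infty(\{|x|>3\})$ with $Q_a(\phi)<0$; these do not depend on $M$. For $\lambda\ge a$ the logistic solution $\theta_{\lambda,M}$ exists. It lies below the constant supersolution $\lambda^{1/q}$.

*An upper bound for $\tau(a)$.* Let $\theta=\theta_{a,M}$. The constants in this step are independent of $M$. By (2), $\max_{\operatorname{supp}\phi}\theta\ge c>0$. Since $|\Delta\theta|\le2aM\theta$, Harnack's inequality along a chain of $O(\sqrt M)$ balls of radius $M^{-1/2}$ gives $\theta\ge e^{-C\sqrt M}$ on $B_1$.

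If $0<t<\tau(a)$, Theorem 1 gives a solution above $\theta$ for the coefficient $h^+-th^-$. Applying (2) with a fixed nonzero $\zeta\in C_c^\infty(B_1)$ gives
$$t\int h^-\theta^q\zeta^2\le Q_a(\zeta)\le CM.$$
Hence $\tau(a)\le e^{C_1\sqrt M}$.

*A lower bound for $\tau(b)$.* Let $b>a$, $\vartheta=\theta_{b,M/2}$ and $m=\sqrt{bM/2}$. Then $\Delta\vartheta\ge m^2\vartheta$ in $B_2$. For $|y|\le1$, compare $\vartheta$ on the unit ball about $y$ with
$$2b^{1/q}e^{-m/\sqrt N}\sum_{i=1}^N\cosh\big(m(x_i-y_i)\big).$$
This gives $\vartheta(y)\le2Nb^{1/q}e^{-m/\sqrt N}$. Consequently
$$T_{bV}\vartheta=h^+-\frac{bM}2k\,\vartheta^{-q}\le h^+-\frac M2(2N)^{-q}e^{qm/\sqrt N}\,h^- .$$
By (4), $\tau(b)\ge\frac M2(2N)^{-q}e^{q\sqrt{bM/(2N)}}$.

Choose $b$ with $q\sqrt{b/(2N)}>C_1$, and then $M$ so large that $\tau(a)<\tau(b)$. Multiply $h^-$ by a number strictly between these two values. By Theorem 1, the resulting problem is solvable at $b$ and not at $a$.
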